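\documentclass[11pt]{amsart}
\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{amssymb,esint,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\renewcommand{\a}{\mathbf a}
\newcommand{\ah}{\overline{\mathbf a}}
\newcommand{\Ph}{\overline P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathsf D}
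\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\av}[1]{\langle #1\rangle_\gamma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Xio}{\mathring\Xi}

\begin{document}

\title[Stochastic homogenization of the kinetic Fokker-Planck equation]{Optimal stochastic homogenization for the\\ kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quantitative homogenization estimates, of optimal order, for the kinetic Fokker-Planck equation whose potential and friction matrix are bounded random fields with a finite range of dependence. The main result is a quenched local limit theorem for the Langevin diffusion. It holds pointwise and in total variation on phase space, at the rate $t^{-1/4}$ in dimension one, $t^{-1/2}(\log t)^{1/2}$ in dimension two and $t^{-1/2}$ in higher dimensions. We show that none of these rates can be improved. We also construct the correctors and bound their growth, prove a Lipschitz estimate above a random scale with tails $\exp(-cr^d)$, and classify the ancient solutions of subquadratic growth. The friction matrix need only be measurable and may include a magnetic field.
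\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of results}

We are interested in the long-time behavior of the kinetic Fokker-Planck equation
\begin{equation}\label{e.pde}
\partial_t f-\nabla_v\cdot\a\nabla_v f+v\cdot\a\nabla_v f-v\cdot\nabla_x f+\nabla W\cdot\nabla_v f=0\quad\text{in }(0,\infty)\times\Rd\times\Rd
\end{equation}
when the potential $W(x)$ and the matrix $\a(x,v)$ are stationary random fields in~$x$. If the coefficients are smooth and $\a$ does not depend on $v$, then \eqref{e.pde} is the backward equation of the \emph{Langevin diffusion}
\begin{equation}\label{e.sde}
dX=V\,dt,\qquad dV=-\big(\nabla W(X)+\a^t(X)V\big)\,dt+(\a+\a^t)^{1/2}(X)\,dB,
\end{equation}
where $B$ is a Brownian motion. This is the standard model of a particle with inertia in a disordered medium at positive temperature. The symmetric part of $\a$ is the friction and its antisymmetric part is a magnetic field. Since nothing confines the particle, one expects its position to spread like a Brownian motion with a deterministic diffusion matrix $\ah$, while its law comes locally to thermal equilibrium. The question is how fast this happens in a given realization of the medium.

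\smallskip

The central limit theorem for the Langevin diffusion in a random potential goes back to Papanicolaou and Varadhan~\cite{PV}; see also Benabou~\cite{Be}. These results are qualitative. For periodic coefficients, the central limit theorem was proved by Rodenhausen~\cite{Ro}, and with a rate by Hairer and Pavliotis~\cite{HP}. Albritton, Armstrong, Mourrat and Novack~\cite{AAMN} built an energy theory for the kinetic Fokker-Planck equation, including a Poincar\'e inequality, and named homogenization as the application behind their work. Gaddy~\cite{Ga} recently used that theory in the periodic case, proving an averaged $L^2$ error estimate for the fundamental solution as well as large-scale regularity. To our knowledge, no rate of convergence and no large-scale Lipschitz estimate have been obtained for random coefficients.

\smallskip

By contrast, uniformly elliptic equations in divergence form are well understood. Optimal estimates were first proved by Gloria and Otto~\cite{GO1} using a spectral gap inequality. The regularity theory of Avellaneda and Lin~\cite{AL} was brought to the random setting by Armstrong and Smart~\cite{AS}; see also \cite{AM,GNO,ABM}. Optimal estimates under a finite range of dependence are due to Armstrong, Kuusi and Mourrat~\cite{AKM,AKMbook} and to Gloria and Otto~\cite{GO2}. We show here that the same rates hold for~\eqref{e.pde}, although this equation has no diffusion in the variable in which its coefficients oscillate. More precisely, we prove:
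\begin{itemize}
\item a quenched local limit theorem with a rate, for a particle started from a single point of phase space;
\item the optimality of this rate in every dimension, including the logarithm in dimension two;
\item the existence of correctors, with the same growth as in the elliptic theory;
\item a large-scale Lipschitz estimate and a Liouville theorem.
\end{itemize}

\smallskip

Three features of \eqref{e.pde} prevent a direct application of the elliptic results. The energy controls $\nabla_v f$ and does not control $\nabla_xf$, so an error in divergence form, which is what a two-scale expansion produces, cannot be handled by the usual integration by parts. The antisymmetric part of the operator is not dominated by its symmetric part. Finally, boundary value problems, on which the subadditive method of \cite{AS} rests, are delicate because of grazing trajectories; see \cite[Section~1.3]{AAMN} and~\cite{NV}. We never solve a boundary value problem.

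\smallskip

We work with correctors $\phi_R$ which are localized to the length scale $R$ by a zeroth-order term. To each of them we attach a \emph{homogenization commutator} $\Xi_R$, the difference between the current of $\phi_R$ and the current predicted by the homogenized equation. In the elliptic setting the commutator was introduced by Duerinckx, Gloria and Otto~\cite{DGO}. The idea of writing it as a sum over scales, with increments which are both approximately local and small by homogenization, is that of Gloria and Otto~\cite{GO2}, and is close to the additive structure of~\cite{AKM}. We follow this idea. Its kinetic form is an identity, \eqref{e.identity} below, by which local averages of $\Xi_{2R}-\Xi_R$ are \emph{quadratic} in the homogenization error at scale $R$. The Poincar\'e inequality of \cite{AAMN} is what allows the gradient of a unit-scale average of $\phi_R$ to take the place of $\nabla_x\phi_R$.

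\smallskip

A quadratic estimate is useful only when the error is already small at some scale. We find such a scale, with a bound depending only on the dimension and the size of the coefficients, by applying Hilbert's inequality to the scalar products of the correctors at different scales. This uses neither symmetry nor compactness. The quadratic estimate then gives an algebraic rate, and improves it to the optimal one in finitely many steps. To pass from correctors to general solutions, we add to the two-scale expansion a term, linear in $v$, which turns spatial divergences into velocity divergences. We estimate the homogenization error in a weak norm by duality, and then show that the weak norm controls the strong one without any loss in the rate.

\subsection{Statements of the main results}

Fix $d\geq1$ and $\Lambda\geq1$, and let $\square:=[-\frac12,\frac12)^d$. We denote by $\Omega$ the set of pairs $(W,\a)$, with $W:\Rd\to\R$ Lipschitz and $\a:\Rd\times\Rd\to\R^{d\times d}$ measurable, such that $\a-\a^t$ does not depend on $v$ and
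\begin{equation*}
|W|\leq\Lambda,\qquad|\nabla W|\leq\Lambda,\qquad|\a\xi|\leq\Lambda|\xi|,\qquad\xi\cdot\a\xi\geq\Lambda^{-1}|\xi|^2\quad(\xi\in\Rd).
\end{equation*}
For $U\subseteq\Rd$, let $\mathcal F(U)$ be the $\sigma$-algebra generated by the restriction of $(W,\a)$ to $x\in U$. The following assumption is in force throughout.

\begin{assumption}\label{a.main}
The probability measure $\P$ on $\Omega$ is invariant under the translations of $x$ by $\Zd$. The $\sigma$-algebras $\mathcal F(U)$ and $\mathcal F(U')$ are independent whenever the $\ell^\infty$ distance between $U$ and $U'$ is at least one. Moreover, $\E\int_\square e^{-W}=1$.
\end{assumption}

The last condition is a normalization, obtained by adding a constant to $W$. Let $\ga$ be the standard Gaussian measure on $\Rd$, and set
\begin{equation*}
\rho:=e^{-W},\qquad dm:=\rho(x)\,dx\,d\ga(v),\qquad\nabla_v^*G:=-\nabla_v\cdot G+v\cdot G.
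\end{equation*}
Then \eqref{e.pde} reads $(\partial_t+\cL)f=0$, where
\begin{equation*}
\cL:=\nabla_v^*\a\nabla_v-\cB,\qquad\cB:=v\cdot\nabla_x-\nabla W\cdot\nabla_v.
\end{equation*}
As in \cite{AAMN}, $L^2_\ga$ and $H^1_\ga$ are the Lebesgue and Sobolev spaces of $\ga$, and $H^{-1}_\ga$ is the dual of~$H^1_\ga$. A \emph{solution} in an open set $U\subseteq\R\times\Rd$ is a function in $L^2_{\rm loc}(U;H^1_\ga)$ which satisfies the equation in the sense of distributions in $U\times\Rd$. For a bounded set $U$ in space or in space-time, we write
\begin{equation*}
\av f:=\int f\,d\ga,\qquad|f|_\ga:=\av{|f|^2}^{1/2},\qquad(f)_U:=\fint_U\av f,\qquad\|f\|_U:=\Big(\fint_U|f|_\ga^2\Big)^{1/2}.
\end{equation*}
We use the cylinders $Q_r:=(-r^2,0)\times B_r$. The rates are expressed through the functions
\begin{equation*}
\mu(R):=\begin{cases}R^{1/2}&\text{if }d=1,\\ \log^{1/2}(2+R)&\text{if }d=2,\\ 1&\text{if }d\geq3,\end{cases}\qquad\qquad\ep(R):=\frac{\mu(R)}R.
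\end{equation*}

Let $P(t,x,v,x',v')$ be the fundamental solution of \eqref{e.pde} with respect to $m$; see Section~\ref{ss.fund}. In the setting of \eqref{e.sde}, $P(t,x,v,\cdot)\,m$ is the law at time $t$ of the process started from $(x,v)$. Given a matrix $\ah$, let $\Ph(t,x)$ be the heat kernel of
\begin{equation}\label{e.hom}
\partial_t\bar u-\nabla\cdot\ah\nabla\bar u=0.
\end{equation}
We measure the homogenization error by the total variation
\begin{equation*}
\TV(t,x,v):=\int\big|P(t,x,v,x',v')-\Ph(t,x-x')\big|\,dm(x',v').
\end{equation*}

\begin{theorem}[Quenched local limit theorem]\label{t.llt}
There exist $c(d,\Lambda)>0$ and a deterministic matrix $\ah$, with $c|\xi|^2\leq\xi\cdot\ah\xi\leq c^{-1}|\xi|^2$, such that the following holds. For every $v_0\geq1$ there exists $C(v_0,d,\Lambda)<\infty$ such that, for all $t\geq1$, $p\geq2$, $x,x'\in\Rd$ and $|v|,|v'|\leq v_0$,
\begin{equation}\label{e.tv}
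\|\TV(t,x,v)\|_{L^p(\P)}\leq Cp^C\ep(\sqrt t)
\end{equation}
and
\begin{equation}\label{e.llt}
\big\|P(t,x,v,x',v')-\Ph(t,x-x')\big\|_{L^p(\P)}\leq Cp^C\ep(\sqrt t)\,t^{-d/2}\exp\Big(-\frac{c|x-x'|}{\sqrt t}\Big).
\end{equation}
Moreover, for each such $(x,v)$, almost surely, $\TV(t,x,v)=O\big(\ep(\sqrt t)(\log\log t)^C\big)$ as $t\to\infty$.
\end{theorem}

Moment bounds of order $p^C$ are equivalent to stretched exponential tails. In terms of the equation, \eqref{e.tv} controls the homogenization error at a point simultaneously for all bounded initial data. The data need not be smooth or close to local equilibrium.

\begin{theorem}[Optimality of the rate]\label{t.sharp}
In every dimension $d\geq1$ there is a law $\P$ satisfying Assumption~\ref{a.main}, with $W=0$ and $\a$ a scalar function of $x$, such that
\begin{equation*}
\limsup_{t\to\infty}\ \frac1{\ep(\sqrt t)}\sup_{x\in\Rd,\,|v|\leq1}\E[\TV(t,x,v)]>0.
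\end{equation*}
\end{theorem}

For $d\geq3$ constant coefficients suffice. For $d\leq2$ the example is a random checkerboard, and the slower rate is caused by the growth of the correctors. These are the subject of the next result.

\begin{theorem}[Correctors]\label{t.corr}
There is a family of random functions $\phi_e\in L^2_{\rm loc}(\Rd;H^1_\ga)$, linear in $e\in\Rd$, such that $\nabla_v\phi_e$ is $\Zd$-stationary and, almost surely,
\begin{equation*}
\cL(e\cdot x+\phi_e)=0\quad\text{in }\Rd\times\Rd.
\end{equation*}
There exists $C(d,\Lambda)<\infty$ such that, for all $|e|\leq1$, $x\in\Rd$ and $p\geq2$,
\begin{equation*}
\big\|\,\|\nabla_v\phi_e\|_{B_1(x)}\big\|_{L^p(\P)}\leq Cp^C,\qquad\big\|\,\|\phi_e\|_{B_1(x)}\big\|_{L^p(\P)}\leq Cp^C\mu(1+|x|).
\end{equation*}
\end{theorem}

On small scales, the energy of a solution controls only one third of a derivative in~$x$; see \cite[Section~6.3]{AAMN}. Our last result shows that, on large scales, solutions are Lipschitz in $x$.

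\begin{theorem}[Large-scale regularity]\label{t.lip}
There exist $C(d,\Lambda)<\infty$ and a random variable $\X\geq2$ satisfying
\begin{equation}\label{e.Xtail}
\P[\X>r]\leq C\exp(-r^d/C)\qquad(r\geq1)
\end{equation}
such that, whenever $\X\leq r\leq R/2$ and $f$ is a solution of $(\partial_t+\cL)f=0$ in $Q_R$,
\begin{equation}\label{e.lip}
\|\nabla_vf\|_{Q_r}+\frac1r\|f-(f)_{Q_r}\|_{Q_r}\leq\frac CR\|f-(f)_{Q_R}\|_{Q_R}.
\end{equation}
Almost surely, every solution in $(-\infty,0)\times\Rd$ such that $\|f\|_{Q_R}=O(R^b)$ as $R\to\infty$, for some $b<2$, is of the form $c+e\cdot x+\phi_e$ with $c\in\R$ and $e\in\Rd$.
\end{theorem}

\subsection{On the scope of the results}

We assume no functional inequality for $\P$, no smallness of the coefficients and no symmetry of $\a$. We do use the uniform bounds on $W$ and $\nabla W$, so Gaussian and Poissonian potentials are not covered. We have not optimized the power of $p$ in Theorems~\ref{t.llt} and~\ref{t.corr}, the dependence on $v_0$, or the off-diagonal factor in \eqref{e.llt}, and we do not identify the law of the fluctuations. The results on kinetic equations which we take from the literature are the density and Poincar\'e theorems of \cite{AAMN} and the interior estimate of \cite{GIMV}. They are recalled in Section~\ref{s.basics}. No theorem of elliptic homogenization is used.

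\subsection{Outline of the paper}

Section~\ref{s.basics} contains the energy estimates and a concentration inequality. In Section~\ref{s.corr} we bound the localized correctors, at the optimal order, on average over large balls. The Lipschitz estimate is proved in Section~\ref{s.reg}. We use it in Section~\ref{s.unit} to bring the corrector bounds down to the unit scale, which completes the proofs of Theorems~\ref{t.corr} and~\ref{t.lip}. Theorems~\ref{t.llt} and~\ref{t.sharp} are proved in Section~\ref{s.llt}.

\section{Basic estimates}\label{s.basics}

Unless we say otherwise, $C<\infty$ and $c>0$ depend only on $(d,\Lambda)$, and $p\geq2$ is arbitrary. For a function $k$ on $\Rd$, we write $k_R:=R^{-d}k(\cdot/R)$. For $R\geq1$ and $y\in\Rd$, we use the weighted norm
\begin{equation*}
\|f\|_{R,y}^2:=\int_\Rd\omega_{R,y}|f|_\ga^2\,dx,\qquad\omega_{R,y}(x):=R^{-d}e^{-\kappa|x-y|/R},
\end{equation*}
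where $\kappa(d,\Lambda)>0$ is small enough for Lemma~\ref{l.resolvent} and \eqref{e.Kbound} below.

\subsection{Energy and Poincar\'e inequalities}

We recall from \cite[Section~2.1]{AAMN} that $|vf|_\ga\leq C(|f|_\ga+|\nabla_vf|_\ga)$, and that every $h\in L^2_\ga$ can be written as
\begin{equation}\label{e.rep}
h=\av h+\nabla_v^*G,\qquad|G|_\ga\leq C|h|_\ga.
\end{equation}
We consider equations of the form
\begin{equation}\label{e.source}
(\partial_t+\cL)f=\nabla_v^*G+h,
\end{equation}
with $|G|_\ga$ and $|h|_\ga$ locally square integrable. Up to the reflection $v\mapsto-v$, a solution belongs locally to the space $H^1_{\rm kin}$ of \cite{AAMN}, that is, $f\in L^2H^1_\ga$ and $(\partial_t-v\cdot\nabla_x)f\in L^2H^{-1}_\ga$. By \cite[Propositions~6.1 and~6.2]{AAMN}, if $U$ is the product of a bounded interval and a ball, then smooth functions are dense in this space on $U$, and
\begin{equation}\label{e.AAMN}
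\|f-(f)_U\|_U\leq C(U,d)\big(\|\nabla_vf\|_U+\|(\partial_t-v\cdot\nabla_x)f\|_{L^2(U;H^{-1}_\ga)}\big).
\end{equation}
For a solution of \eqref{e.source}, the last norm is controlled by those of $\nabla_vf$, $G$ and $h$.

The \emph{current} of $f$ is the vector field
\begin{equation*}
J[f]:=\rho\av{vf}=\rho\av{\nabla_vf}.
\end{equation*}
It satisfies $\nabla\cdot J[f]=\rho\av{\cB f}$ and $|J[fg]|\leq C(|f|_\ga|\nabla_vg|_\ga+|g|_\ga|\nabla_vf|_\ga)$. By density, any two functions which are locally in $H^1_{\rm kin}$ satisfy the product rule
\begin{equation}\label{e.product}
\partial_t\big(\rho\av{fg}\big)-\nabla\cdot J[fg]=\rho\av{g\,(\partial_t-\cB)f}+\rho\av{f\,(\partial_t-\cB)g},
\end{equation}
and are continuous in time with values in $L^2_{\rm loc}(L^2_\ga)$. In particular, if $f$ solves \eqref{e.source} and $\chi(t,x)$ is a Lipschitz cutoff function, then
\begin{multline}\label{e.energy}
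\frac12\frac d{dt}\int\chi^2f^2\,dm+\int\chi^2\nabla_vf\cdot\a\nabla_vf\,dm\\
=\int\big(\chi\partial_t\chi\,f^2-2\chi f\,\nabla\chi\cdot\nabla_vf+\chi^2G\cdot\nabla_vf+\chi^2hf\big)\,dm.
\end{multline}
We also record that, for a vector field $H\in H^1_{\rm loc}(\Rd)$, a direct computation gives
\begin{equation}\label{e.lift}
\cB(\rho^{-1}H\cdot v)=\rho^{-1}\nabla\cdot H+\nabla_v^*\nabla_x(\rho^{-1}H\cdot v).
\end{equation}

The adjoint of $\cL$ in $L^2(m)$ is $\cL^*=\nabla_v^*\a^t\nabla_v+\cB$. The reflection $v\mapsto-v$ turns it into the operator $\cL$ with coefficients $(W,\a^t(x,-v))$, whose law satisfies Assumption~\ref{a.main}. Each result below therefore has an adjoint version.

\begin{lemma}[Energy estimates]\label{l.energy}
\emph{(1)} If $0<\ell\leq r$ and $f$ solves \eqref{e.source} in $Q_{r+\ell}$, then
\begin{equation*}
\|\nabla_vf\|_{Q_r}\leq C\big(\ell^{-1}\|f\|_{Q_{r+\ell}}+\|G\|_{Q_{r+\ell}}+\ell\|h\|_{Q_{r+\ell}}\big).
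\end{equation*}

\emph{(2)} If $\|g\|_{R,y}<\infty$, then \eqref{e.pde} has a unique solution $f(t)=e^{-t\cL}g$ with initial value $g$ for which $\|f(t)\|_{R,y}$ is locally bounded in time. It satisfies
\begin{equation*}
\sup_{t\leq8R^2}\|f(t)\|_{R,y}^2+\int_0^{8R^2}\|\nabla_vf(t)\|_{R,y}^2\,dt\leq C\|g\|_{R,y}^2.
\end{equation*}

\emph{(3)} If $G$ and $h$ vanish outside of $Q_r$, then \eqref{e.source} has a solution in $(-\infty,0)\times\Rd$ such that, for every $s\geq r/4$,
\begin{equation*}
r^{-1}\|f\|_{Q_s}+\|\nabla_vf\|_{Q_s}\leq C\big(\|G\|_{Q_r}+r\|h\|_{Q_r}\big).
\end{equation*}
\end{lemma}

\begin{proof}
The identity \eqref{e.energy} has the same form as for a uniformly parabolic equation. Young's inequality gives (1). For square integrable data, solutions of the Cauchy problem exist by Lions' representation theorem, as in \cite[Proposition~6.10]{AAMN}. Taking $\chi^2$ to be $\omega_{R,y}$ times a cutoff which tends to one, we get the estimate and the uniqueness in (2) from Gr\"onwall's lemma. Existence for general $g$ follows by approximation. For (3), we start from zero at time $-r^2$ and let $\chi$ tend to one.
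\end{proof}

Part (1) is the Caccioppoli inequality; compare \cite[Lemma~5.1]{AAMN} and \cite{Ga}. We next put the Poincar\'e inequality in diffusive scaling.

\begin{lemma}[Large-scale Poincar\'e inequality]\label{l.poincare}
Let $r\geq1$, let $I$ be an interval of length $r^2$, and let $f$ solve \eqref{e.source} in $U:=I\times B_{2r}$. Then
\begin{equation*}
\|f-(f)_{I\times B_r}\|_{I\times B_r}\leq Cr\big(\|\nabla_vf\|_U+\|G\|_U+r\|h\|_U\big).
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\chi\in C^\infty_c(B_r)$ with $\int\chi\rho=1$ and $|\chi|+r|\nabla\chi|\leq Cr^{-d}$, and set $a(t):=\int\chi f(t)\,dm$. Let $I'\subseteq I$ have length one. We apply \eqref{e.AAMN} on the sets $I'\times B_1(x)$, $x\in B_r$, and compare the averages along chains of overlapping balls. This shows that $f$ differs from a constant in $L^2(I'\times B_r;L^2_\ga)$ by at most $Cr$ times the norm of $(\nabla_vf,G,h)$ in $L^2(I'\times B_{2r};L^2_\ga)$. The same is then true of $f-a(t)$, and we sum over intervals $I'$ covering $I$. It remains to bound the oscillation of $a$ on $I$. For this we integrate the identity $a'=\int(\chi h-\nabla\chi\cdot\nabla_vf)\,dm$.
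\end{proof}

Fix an even probability density $\zeta\in C^\infty_c(B_1)$. For $f=f(x,v)$, we define
\begin{equation*}
Sf:=\zeta*\av f,\qquad\D f:=(\nabla_vf,\ f-Sf,\ \nabla Sf).
\end{equation*}
The field $\D f$ will play the role of the gradient in the elliptic theory. If $\cL f=\nabla_v^*G+h$, then \eqref{e.AAMN} gives
\begin{equation}\label{e.D}
\|\D f\|_{B_1(x)}\leq C\big(\|\nabla_vf\|_{B_2(x)}+\|G\|_{B_2(x)}+\|h\|_{B_2(x)}\big).
\end{equation}

\begin{lemma}[Resolvent estimate]\label{l.resolvent}
Let $R\geq1$, let $H=H(x)$, and assume that
\begin{equation*}
N:=\|G\|_{R,y}+R\|h\|_{R,y}+\|H\|_{R,y}+\|\nabla\cdot H\|_{R,y}<\infty.
\end{equation*}
Then the equation $(R^{-2}\rho^{-1}+\cL)f=\nabla_v^*G+h+\rho^{-1}\nabla\cdot H$ has a unique solution with $\|f\|_{R,y}<\infty$, and
\begin{equation*}
R^{-1}\|f\|_{R,y}+\|\D f\|_{R,y}\leq CN.
\end{equation*}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the estimate as in Lemma~\ref{l.energy}. Set $E:=R^{-1}\|f\|_{R,y}+\|\nabla_vf\|_{R,y}$. By \eqref{e.D}, $\|\D f\|_{R,y}\leq C(E+N)$. We use \eqref{e.energy} with $\chi^2=\omega:=\omega_{R,y}$. The term containing $\nabla\chi$ is at most $C\kappa E^2$ and can be absorbed. The term containing $H$ is
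\begin{equation*}
\int\omega\av f\nabla\cdot H=\int\omega\av{f-Sf}\nabla\cdot H-\int H\cdot\nabla(\omega Sf)\leq CN(E+N).
\end{equation*}
Hence $E^2\leq CN(E+N)$.
\end{proof}

\subsection{The fundamental solution}\label{ss.fund}

Since $\a-\a^t$ does not depend on $v$, the second-order term in \eqref{e.pde} involves only the symmetric part of $\a$. The drift in $v$ is locally bounded. By the interior estimate of Golse, Imbert, Mouhot and Vasseur \cite[Theorem~3]{GIMV}, a solution of $(\partial_t+\cL)f=0$ in $Q_{1/2}$ is locally H\"older continuous, up to the final time, and
\begin{equation}\label{e.GIMV}
\sup_{|v|\leq v_0}|f(0,0,v)|\leq C(v_0,d,\Lambda)\|f\|_{Q_{1/2}}.
\end{equation}
A similar bound holds in smaller cylinders. Thus, for $t>0$, the map $g\mapsto e^{-t\cL}g(x,v)$ is a bounded functional on $L^2(m)$, and we define $P(t,x,v,\cdot)\in L^2(m)$ as its representative. By Lemma~\ref{l.energy}(2), the representation extends to every $g$ with $\|g\|_{R,y}<\infty$. Let $P^*$ be the kernel associated with $\cL^*$. The semigroup property gives
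\begin{equation}\label{e.CK}
P(2t,x,v,x',v')=\int P(t,x,v,\cdot)\,P^*(t,x',v',\cdot)\,dm.
\end{equation}
The right side is continuous, and we always use this version of $P$.

\subsection{Convolution kernels}

Let $\Gamma$ be the fundamental solution of $1-\Delta$, and set $K:=(\Gamma,\nabla\Gamma)$. We use $K_R*F$ to measure the size of a function $F(x)$ in a weak norm at scale $R$. Writing $K_R*F=(F^0,F^1)$, we have $F^1=R\nabla F^0$ and
\begin{equation}\label{e.Kdual}
F=F^0-R\nabla\cdot F^1,\qquad\text{so that}\qquad\Big|\int Fg\Big|\leq\int|K_R*F|\,\big(|g|+R|\nabla g|\big).
\end{equation}
The weighted $H^2$ estimate for $1-R^2\Delta$ states that, for $L\geq R$,
\begin{equation}\label{e.Kbound}
\|K_R*F\|_{L,y}+R\|\nabla K_R*F\|_{L,y}\leq C\|F\|_{L,y}.
\end{equation}
Applying it at scale $L$ to the two terms in the decomposition \eqref{e.Kdual}, we find
\begin{equation}\label{e.Kmono}
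\|K_L*F\|_{L,y}\leq C\|K_R*F\|_{L,y}.
\end{equation}

We call a constant matrix $A$ \emph{elliptic} if $|A|\leq C$ and $\xi\cdot A\xi\geq c|\xi|^2$. We call a kernel $k$ \emph{admissible} if its Fourier transform is $\Pi(\xi)(1+|\xi|^2)^{-1}(1+\xi\cdot A\xi)^{-1}$, where $A$ is elliptic and $\Pi$ is a polynomial of degree at most three with coefficients bounded by $C$. The components of $K$ are admissible. The standard bounds for symbols of order $-1$, or an explicit computation if $d=1$, give
\begin{equation}\label{e.kernel}
|\nabla^jk(x)|\leq C|x|^{1-d-j}(1+|x|)^{-2}\qquad(x\neq0,\ j\leq2).
\end{equation}
If $\nu$ is an even probability density supported in $B_s$, then
\begin{equation}\label{e.highfreq}
\|k_L-k_L*\nu\|_{L^1(\Rd)}\leq Cs/L.
\end{equation}
Indeed, one uses \eqref{e.kernel} with $j=0$ in $B_{2s}$, and Taylor's formula with $j=2$ outside.

\subsection{Averages of local random fields}

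A random field is \emph{stationary} if it commutes with the translations of the coefficients by $\Zd$. Its mean is then $\M[F]:=\E\int_\square\av F\,dx$. The divergence of an integrable stationary field has mean zero. For $r\geq1$, we set
\begin{equation*}
\tn F_{r,p}:=\sup_{y\in\Rd}\big\|\,\|F\|_{B_r(y)}\big\|_{L^p(\P)}.
\end{equation*}
By Minkowski's inequality, replacing $\|F\|_{B_r(y)}$ by $\|F\|_{r,y}$ gives an equivalent norm, and
\begin{equation}\label{e.norms}
\tn{k*F}_{r,p}\leq\|k\|_{L^1}\tn F_{r,p},\qquad c\tn F_{R,p}\leq\tn F_{r,p}\leq C(R/r)^{d/2}\tn F_{R,p}\quad(r\leq R).
\end{equation}
For stationary fields, $\tn F_{r,2}$ is equivalent to the Hilbert norm $\M[|F|^2]^{1/2}$, uniformly in~$r$. The translations of $\Rd$ act unitarily for this norm.

A random variable $X$, defined on all of $\Omega$, is \emph{local at scale $R$ near $z$} if, for every $n\geq1$, its values at two elements of $\Omega$ which coincide in $B_{nR}(z)$ differ by at most $Ce^{-cn}$. A stationary field $F$ is \emph{local at scale $R$} if $\|F\|_{R,y}\leq C$ for every $y$ and its values $F,F'$ at two elements which coincide in $B_{nR}(y)$ satisfy $\|F-F'\|_{R,y}\leq Ce^{-cn}$.

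\begin{lemma}[Concentration]\label{l.conc}
Let $R\geq1$. For each $z\in R\Zd$, let $X_z$ be local at scale $R$ near $z$, with $\|X_z\|_{L^p(\P)}\leq\eta$. Then, for every summable sequence $(b_z)$,
\begin{equation*}
\Big\|\sum_zb_z(X_z-\E X_z)\Big\|_{L^p(\P)}\leq C\sqrt p\,\eta\log^{d/2}(2+\eta^{-1})\Big(\sum_zb_z^2\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Outside of $B_{nR}(z)$, replace $\a$ by the identity and $W$ by the largest $\Lambda$-Lipschitz extension of its restriction to this ball, truncated at $\Lambda$. Let $X_z^n$ be the value of $X_z$ at this new element of $\Omega$. It is $\mathcal F(B_{nR}(z))$-measurable, and $|X_z-X_z^n|\leq Ce^{-cn}$. With $n_0:=\lceil C\log(2+\eta^{-1})\rceil$, we write
\begin{equation*}
X_z=X_z^{n_0}+\sum_{n>n_0}(X_z^n-X_z^{n-1}).
\end{equation*}
As $z$ varies, the terms of index $n$ split into $Cn^d$ independent families. By the Marcinkiewicz-Zygmund inequality, independent centered variables satisfy $\|\sum Y_i\|_{L^p}^2\leq Cp\sum\|Y_i\|_{L^p}^2$. The quantity to be estimated is therefore at most
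\begin{equation*}
C\sqrt p\,\Big(n_0^{d/2}\eta+\sum_{n\geq n_0}n^{d/2}e^{-cn}\Big)\Big(\sum_zb_z^2\Big)^{1/2}.\qedhere
\end{equation*}
\end{proof}

The function $\ep$ enters through the following consequence.

\begin{lemma}[Averaging]\label{l.avg}
Let $1\leq r\leq R\leq L$, let $k$ be admissible, and let $F=F(x)$ be local at scale $R$, with $\tn F_{r,p}\leq\eta$. Then
\begin{equation*}
\tn{k_L*(F-\M[F])}_{r,p}\leq C\sqrt p\,\ep(L/R)\,\eta\log^{d/2}(2+\eta^{-1}).
\end{equation*}
\end{lemma}

\begin{proof}
The function $\E F-\M[F]$ is periodic with mean zero, so its convolution with $\mathbf 1_\square$ vanishes. By \eqref{e.highfreq}, it contributes at most $C\eta/L$. We turn to $F-\E F$. The kernel $k_L\mathbf 1_{B_R}$ has $L^1$ norm at most $CR/L$, and contributes at most $C\eta R/L$. For the rest of the kernel, we fix $x$ and split the convolution integral over the cubes $z+R\square$, $z\in R\Zd$. By \eqref{e.kernel}, we obtain a sum as in Lemma~\ref{l.conc}, with
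\begin{equation*}
b_z=\frac{CR}L\Big(1+\frac{|z-x|}R\Big)^{1-d}\Big(1+\frac{|z-x|}L\Big)^{-2}.
\end{equation*}
Since $\sum_zb_z^2\leq C\ep(L/R)^2$ uniformly in $x$, the result follows.
\end{proof}

\section{The localized correctors}\label{s.corr}

\subsection{Definition and first properties}

For $R\geq1$ and $e\in\Rd$, we define $\phi_{R,e}$ and $\phi^*_{R,e}$ by
\begin{equation}\label{e.corr}
(R^{-2}\rho^{-1}+\cL)\phi_{R,e}=v\cdot e,\qquad(R^{-2}\rho^{-1}+\cL^*)\phi^*_{R,e}=-v\cdot e.
\end{equation}
Since $v\cdot e=\nabla_v^*e$, Lemma~\ref{l.resolvent} applies, and the solutions are stationary by uniqueness. We define the matrices $q_R$, $q_R^*$ and $\ah_R$ by
\begin{equation*}
q_Re:=J[\phi_{R,e}],\qquad q_R^*e:=-J[\phi^*_{R,e}],\qquad\ah_R:=\M[q_R].
\end{equation*}
The signs are chosen so that the starred objects are the unstarred ones of the reflected adjoint operator. We write $\phi_R$ for the collection of the $\phi_{R,e}$ over the canonical basis, and read identities column by column. Averaging \eqref{e.corr} in $v$ gives
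\begin{equation}\label{e.cons}
\nabla\cdot q_R=R^{-2}\av{\phi_R}.
\end{equation}
This is the reason for the factor $\rho^{-1}$ in \eqref{e.corr}.

We collect in a single field everything that has to be small for homogenization to hold at scale $R$. With $F_R:=(q_R-\ah_R,\ \rho-1)$, we set
\begin{equation*}
Y_R:=R^{-1}|\phi_R|_\ga+R^{-1}|\D\phi_R|_\ga+|K_R*F_R|+|\nabla K_R*F_R|.
\end{equation*}
We define $Y_R^*$ in the same way for the adjoint, and then
\begin{equation*}
Z_R:=\ep(R)+Y_R+Y_R^*,\qquad\delta_p(R):=\tn{Z_R}_{R,p}.
\end{equation*}
Note that $Z_R\geq R^{-1}$. This section is devoted to the following estimate.

\begin{proposition}[Optimal bound on large balls]\label{p.opt}
The limit $\ah:=\lim_{R\to\infty}\ah_R$ exists and is elliptic. For all $R\geq1$ and $p\geq2$,
\begin{equation*}
|\ah-\ah_R|\leq C\ep(R)\qquad\text{and}\qquad\delta_p(R)\leq Cp^C\ep(R).
\end{equation*}
\end{proposition}

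\begin{lemma}\label{l.basic}
The fields $R^{-1}\phi_R$, $\D\phi_R$, $q_R$, $K_R*F_R$ and $Z_R$ are local at scale $R$. The matrix $\ah_R$ is elliptic, and $\M[q_R^*]=\ah_R^t$.
\end{lemma}

\begin{proof}
Lemma~\ref{l.resolvent} gives $R^{-1}\|\phi_R\|_{R,y}+\|\D\phi_R\|_{R,y}\leq C$ for every $y$. Suppose that two elements of $\Omega$ coincide in $B_{nR}(y)$, where we may assume that $n\geq10$. The difference $f$ of their correctors solves $(R^{-2}\rho^{-1}+\cL)f=0$ in this ball. We use \eqref{e.energy} with $\chi$ equal to $\omega_{R,y}^{1/2}$ times a cutoff between $B_{nR/2}(y)$ and $B_{nR}(y)$, and find
\begin{equation*}
\int_{B_{nR/2}(y)}\omega_{R,y}\big(R^{-2}|f|_\ga^2+|\nabla_vf|_\ga^2\big)\leq CR^{-2}\int_{\Rd\setminus B_{nR/2}(y)}\omega_{R,y}|f|_\ga^2\leq Ce^{-cn}.
\end{equation*}
The last inequality comes from the uniform bound. That bound also controls the contribution of the complement of $B_{nR/4}(y)$ to the weighted norms. Together with \eqref{e.D}, this proves the locality of $R^{-1}\phi_R$, $\D\phi_R$ and $q_R$. For the other two fields we use~\eqref{e.Kbound}.

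The product rule \eqref{e.product} gives $\nabla\cdot J[\phi_{R,e'}\phi^*_{R,e}]=e'\cdot q_R^*e-e\cdot q_Re'$, and so $\M[q_R^*]=\ah_R^t$. Now let $|e|=1$ and $\phi:=\phi_{R,e}$. Taking the mean of \eqref{e.product} with $f=g=\phi$ yields
\begin{equation*}
e\cdot\ah_Re=\M\big[R^{-2}\phi^2+\rho\nabla_v\phi\cdot\a\nabla_v\phi\big].
\end{equation*}
Doing the same with $f=\phi$ and $g=\rho^{-1}e\cdot v$, and using \eqref{e.lift}, we get
\begin{equation*}
1=\M\big[(\a^te+R^{-2}\rho^{-1}e+\rho\nabla_xg)\cdot\nabla_v\phi\big]\leq C\,\M[|\nabla_v\phi|^2]^{1/2}.
\end{equation*}
Hence $e\cdot\ah_Re\geq c$.
\end{proof}

\subsection{Comparison of two scales}

We first show that smallness at one scale persists at larger scales, with better stochastic integrability.

\begin{lemma}[Propagation]\label{l.prop}
Let $L\geq R\geq1$, $y\in\Rd$ and $w:=\phi_L-\phi_R$. Then
\begin{equation}\label{e.w}
L^{-1}\|w\|_{L,y}+\|\D w\|_{L,y}\leq C\|Z_R\|_{L,y}\qquad\text{and}\qquad|\ah_L-\ah_R|\leq C\delta_2(R).
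\end{equation}
Moreover, there is a random variable $\mathcal N$, depending on $(L,R,y)$, such that
\begin{equation}\label{e.prop}
\|Z_L\|_{L,y}\leq C\delta_2(R)+(R/L)^{d/4}\mathcal N,\qquad\|\mathcal N\|_{L^p(\P)}\leq Cp^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ solves
\begin{equation*}
(L^{-2}\rho^{-1}+\cL)w=R^{-2}\rho^{-1}\big(\phi_R-\av{\phi_R}\big)-L^{-2}\rho^{-1}\phi_R+R^{-2}\rho^{-1}\av{\phi_R}.
\end{equation*}
By \eqref{e.rep}, the first term on the right is $\nabla_v^*G$ with $|G|_\ga\leq CZ_R$. The second is a function $h$ with $L|h|_\ga\leq CZ_R$. By \eqref{e.cons}, the third is $\rho^{-1}\nabla\cdot H$, where
\begin{equation*}
H:=\Gamma_R*(q_R-\ah_R)-\nabla\big(\Gamma_R*\av{\phi_R}\big).
\end{equation*}
We have $\|H\|_{L,y}+\|\nabla\cdot H\|_{L,y}\leq C\|Z_R\|_{L,y}$ by \eqref{e.Kbound}. Lemma~\ref{l.resolvent} gives the first estimate in \eqref{e.w}. The second follows since $q_L-q_R=J[w]$.

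By \eqref{e.Kbound} and \eqref{e.Kmono}, $\|K_L*F_L\|_{L,y}\leq C\|K_R*F_R\|_{L,y}+C\|F_L-F_R\|_{L,y}$. The second and fourth terms of $Y_L$ have norm at most $C/L$. Thus \eqref{e.w} implies
\begin{equation*}
\|Z_L\|_{L,y}\leq C\|Z_R\|_{L,y}+C\delta_2(R).
\end{equation*}
Finally, $\|Z_R\|_{L,y}^2\leq C\sum_{z\in R\Zd}b_zX_z$, where $b_z:=R^d\omega_{L,y}(z)$ and $X_z:=\|Z_R\|^2_{z+R\square}$. The variables $X_z$ are bounded and local, with $\E X_z\leq C\delta_2(R)^2$. Since $\sum b_z\leq C$ and $\sum b_z^2\leq C(R/L)^d$, Lemma~\ref{l.conc} gives \eqref{e.prop}.
\end{proof}

Given an elliptic matrix $A$, we define the commutator and its centered version by
\begin{equation*}
\Xi_R:=q_R-A\nabla S\phi_R,\qquad\Xio_R:=\Xi_R-\ah_R.
\end{equation*}
Whatever the choice of $A$, the field $\Xi_R$ is local at scale $R$ and $\M[\Xi_R]=\ah_R$. The next lemma says that it suffices to estimate the commutator.

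\begin{lemma}[Reduction to the commutator]\label{l.recon}
For $1\leq r\leq L$,
\begin{equation*}
\tn{Y_L}_{r,p}\leq C\sup_{k\ \rm admissible}\tn{k_L*\Xio_L}_{r,p}+CL^{-1}\tn{\D\phi_L}_{r,p}+C\sqrt p\,\ep(L).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{e.cons}, the function $u:=S\phi_L$ solves
\begin{equation}\label{e.recon}
(L^{-2}-\nabla\cdot A\nabla)u=\nabla\cdot\Xio_L+L^{-2}\av{S\phi_L-\phi_L},
\end{equation}
and $q_L-\ah_L=\Xio_L+A\nabla u$. We solve \eqref{e.recon} by the Fourier transform. This expresses each component of $L^{-1}u$ and of $K_L*(q_L-\ah_L)$ as a finite sum of convolutions of $\Xio_L$ and $L^{-1}\av{S\phi_L-\phi_L}$ with kernels $k_L$, where $k$ is admissible. We also have $|\phi_L-u|_\ga\leq|\D\phi_L|_\ga$. The field $K_L*(\rho-1)$ is bounded by Lemma~\ref{l.avg} with $R=1$. For the last term of $Y_L$, the interior $H^2$ estimate for the Laplacian gives
\begin{equation*}
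\|\nabla K_L*F_L\|_{B_1(x)}\leq C\|K_L*F_L\|_{B_2(x)}+CL^{-1}\|F_L\|_{B_2(x)},
\end{equation*}
and $|F_L|\leq C+C|\D\phi_L|_\ga$.
\end{proof}

By \eqref{e.w}, the increment $\Xi_L-\Xi_R$ is at most of the order of $Z_R$. We now show that its local averages are of the order of $Z_R^2$.

\begin{lemma}[Quadratic estimate]\label{l.quad}
For $L\geq R\geq1$, $\theta\in(0,1]$ and $x\in\Rd$,
\begin{equation*}
\big|\zeta_{\theta L}*(\Xi_L-\Xi_R)(x)\big|\leq C\theta^{-d-2}\Big(\frac LR\|Z_R\|_{L,x}+|A-\ah_R|\Big)\|Z_R\|_{L,x}.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1.} We derive an identity for the increment. Fix unit vectors $e,e'$, and set $w:=\phi_{L,e'}-\phi_{R,e'}$, $\phi^*:=\phi^*_{R,e}$ and $\lambda:=R^{-2}-L^{-2}$. By \eqref{e.corr},
\begin{align*}
\cB w&=\nabla_v^*\a\nabla_vw+R^{-2}\rho^{-1}w-\lambda\rho^{-1}\phi_{L,e'},\\
\cB\phi^*&=-\nabla_v^*\a^t\nabla_v\phi^*-R^{-2}\rho^{-1}\phi^*-v\cdot e.
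\end{align*}
In the product rule \eqref{e.product}, the first two terms of the first line cancel those of the second. What remains is
\begin{equation*}
\nabla\cdot J[w\phi^*]=-\lambda\av{\phi^*\phi_{L,e'}}-e\cdot J[w].
\end{equation*}
Since $Sw$ does not depend on $v$, we have $J[w\phi^*]=J[(w-Sw)\phi^*]-Sw\,q_R^*e$. Therefore
\begin{multline}\label{e.identity}
e\cdot\big(J[w]-\ah_R\nabla Sw\big)\\
=-\lambda\av{\phi^*\phi_{L,e'}}-\nabla\cdot J[(w-Sw)\phi^*]+\nabla\cdot\big(Sw\,(q_R^*-\ah_R^t)e\big).
\end{multline}

\emph{Step 2.} We test \eqref{e.identity} with $g:=\zeta_{\theta L}(x-\cdot)$. This function is supported in $B_L(x)$ and satisfies $L^j|\nabla^jg|\leq C\theta^{-d-2}L^{-d}$ for $j\leq2$. Set $z:=\|Z_R\|_{L,x}$. By \eqref{e.w} and the definition of $Z_R$, with all norms equal to $\|\cdot\|_{B_L(x)}$,
\begin{equation*}
\|\phi^*\|+\|\nabla_v\phi^*\|\leq CRz,\qquad\|\phi_{L,e'}\|+\|Sw\|\leq CLz,\qquad\|\D w\|\leq Cz.
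\end{equation*}
Up to the factor $C\theta^{-d-2}$, the first term on the right of \eqref{e.identity} contributes at most $R^{-2}\cdot Rz\cdot Lz$, and the second at most $L^{-1}\cdot z\cdot Rz$. By \eqref{e.Kdual}, the third contributes at most
\begin{equation*}
C\int Z_R\big(|Sw||\nabla g|+R|\nabla Sw||\nabla g|+R|Sw||\nabla^2g|\big)\leq C\theta^{-d-2}z^2.
\end{equation*}
Finally, the left side of \eqref{e.identity} differs from $e\cdot(\Xi_L-\Xi_R)e'$ by $e\cdot(A-\ah_R)\nabla Sw$, which accounts for the remaining term in the statement.
\end{proof}

\subsection{An algebraic rate}

We begin by finding a scale at which the error is small.

\begin{lemma}[Existence of a good scale]\label{l.start}
For every $\delta>0$ there exists $R\in[1,C(\delta,d,\Lambda)]$ such that $\delta_4(R)\leq\delta$.
\end{lemma}

\begin{proof}
Since $\|Z_R\|_{R,y}\leq C$, we have $\delta_4(R)\leq C\delta_2(R)^{1/2}$, and it is enough to make $\delta_2(R)$ small. Let $N$ be a large integer and let $e$ be a basis vector. For $1\leq i\leq N$, we write $\lambda_i:=4^{-i}$ and $\varphi_i:=\phi_{2^i,e}$, and we set
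\begin{align*}
\Theta_{ij}&:=\lambda_i\M[\varphi_i\varphi_j],\\
E_{ij}&:=\M\big[\lambda_i\varphi_i^2+\lambda_j\varphi_j^2+\rho\nabla_v(\varphi_i-\varphi_j)\cdot\a\nabla_v(\varphi_i-\varphi_j)\big].
\end{align*}
Testing the equation $\cL(\varphi_i-\varphi_j)=-\rho^{-1}(\lambda_i\varphi_i-\lambda_j\varphi_j)$ with $\varphi_i-\varphi_j$ and taking the mean, we find $E_{ij}=\Theta_{ij}+\Theta_{ji}$. Hence, for $i<j$,
\begin{equation*}
\Theta_{ij}-\Theta_{ji}=\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}E_{ij}\geq\frac12E_{ij}.
\end{equation*}
On the other hand, writing $\varphi_j=S\varphi_j+(\varphi_j-S\varphi_j)$ and using \eqref{e.cons}, we get
\begin{equation*}
\big|\Theta_{ij}+\M\big[J[\varphi_i]\cdot\nabla S\varphi_j\big]\big|\leq C2^{-i}.
\end{equation*}
The fields $J[\varphi_i]$ and $\nabla S\varphi_j$ are bounded in the Hilbert space of stationary fields. Hilbert's inequality states that $|\sum_{i\neq j}(x_i,y_j)/(j-i)|\leq\pi(\sum|x_i|^2)^{1/2}(\sum|y_j|^2)^{1/2}$ for vectors in a Hilbert space. We deduce that
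\begin{equation*}
\sum_{i<j}\frac{E_{ij}}{j-i}\leq2\sum_{i\neq j}\frac{\Theta_{ij}}{j-i}\leq CN.
\end{equation*}
We add these inequalities over the basis vectors, for $\cL$ and for $\cL^*$. The sum of $1/(j-i)$ over the pairs with $j-i\geq\sqrt N$ is at least $cN\log N$. There is therefore one such pair for which all the quantities $E_{ij}$ are at most $C/\log N$.

Set $r:=2^i$ and $R:=2^j$. Then $R^{-1}\phi_R$ and $F_R-F_r$ are at most $C(\log N)^{-1/2}$ in the norm $\tn\cdot_{R,2}$. By Lemma~\ref{l.avg}, $\tn{K_R*F_r}_{R,2}\leq C\ep(R/r)$. The second and fourth terms of $Y_R$ have norm at most $C/R$. Thus $\delta_2(R)\leq C(\log N)^{-1/2}$, and $R\leq2^N$.
\end{proof}

From now on, we fix $\beta:=1/(d+4)$.

\begin{lemma}[Algebraic rate]\label{l.alg}
There exists $\alpha(d,\Lambda)>0$ such that
\begin{equation}\label{e.H}
\delta_p(R)\leq Cp^CR^{-\alpha}\qquad\text{for all }R\geq1\text{ and }p\geq2.
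\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that there exists $\eta_0(d,\Lambda)\in(0,\frac12]$ such that
\begin{equation}\label{e.step}
\delta_4(R)\leq\eta\leq\eta_0\quad\Longrightarrow\quad\delta_4(R')\leq\eta^{1+\beta/4}\quad\text{for all }R'\geq R\eta^{-9}.
\end{equation}
Let $\theta:=\eta^\beta$, $L:=R/\theta$ and $A:=\ah_R$, and let $k$ be admissible. By \eqref{e.Kdual}, we can write $\Xio_R=F^0+R\nabla\cdot\widetilde F$, where $F^0=\Gamma_R*(q_R-\ah_R)$ is local at scale $R$ with mean zero, $\widetilde F$ is stationary, and $|F^0|+|\widetilde F|\leq CZ_R$. We apply Lemma~\ref{l.avg} to $F^0$. For $\widetilde F$, we use the spectral theorem for the translations and the boundedness of the symbol of $\nabla k$. This gives
\begin{equation*}
\tn{k_L*\Xio_R}_{L,2}\leq C\theta^{1/2}\eta|\log\eta|^{d/2}+C\theta\eta.
\end{equation*}
The increment $I:=\Xi_L-\Xi_R$ satisfies $\tn I_{L,2}\leq C\eta$ by \eqref{e.w}, and $\tn{\zeta_{\theta L}*I}_{L,2}\leq C\theta^{-d-3}\eta^2$ by Lemma~\ref{l.quad}. Since $I$ and $\zeta_{\theta L}*I$ have the same mean, \eqref{e.highfreq} yields
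\begin{equation*}
\tn{k_L*(\Xio_L-\Xio_R)}_{L,2}\leq C\theta\eta+C\theta^{-d-3}\eta^2\leq C\eta^{1+\beta}.
\end{equation*}
Also $\ep(L)\leq C\theta^{1/2}\ep(R)\leq C\theta^{1/2}\eta$. By Lemma~\ref{l.recon} with $r=L$ and its adjoint version, we conclude that $\delta_2(L)\leq C\eta^{1+\beta/2}|\log\eta|^{d/2}$. If $R'\geq R\eta^{-9}$, then $(L/R')^{d/4}\leq\eta^2$, and \eqref{e.prop} gives $\delta_4(R')\leq C\delta_2(L)+C\eta^2$. This proves \eqref{e.step}.

\smallskip

\emph{Step 2.} We iterate. By Lemma~\ref{l.start}, $\delta_4(R_0)\leq\eta_0$ for some $R_0\leq C$. Define $\eta_{n+1}:=\eta_n^{1+\beta/4}$ and $R_{n+1}:=R_n\eta_n^{-9}$. The sequence $|\log\eta_n|$ is geometric, so $R_{n+1}\leq R_0\eta_n^{-C}$. For $n\geq1$ and $R\in[R_n,R_{n+1}]$, we obtain $\delta_4(R)\leq\eta_n\leq CR^{-c}$. Applying \eqref{e.prop} between the scales $\sqrt R$ and $R$ gives \eqref{e.H}.
\end{proof}

By \eqref{e.w} and \eqref{e.H}, the limit $\ah$ exists and $|\ah-\ah_R|\leq C\delta_2(R)$. It is elliptic by Lemma~\ref{l.basic}. \emph{In the rest of the paper, the commutator is defined with $A=\ah$}, and with $A=\ah^t$ for the adjoint.

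\subsection{Improvement of the exponent}

We write $w_R:=\phi_{2R}-\phi_R$. The next lemma will be used here with $r=R$, and in Section~\ref{s.unit} with $r=1$.

\begin{lemma}\label{l.incr}
Assume that \eqref{e.H} holds for some $\alpha>0$. Let $L\geq2R\geq2$, and let $r\in\{1,R\}$ be such that $\tn{\D w_R}_{r,p}\leq Cp^CR^{-\alpha}$. This condition always holds for $r=R$. Then, for every admissible $k$,
\begin{equation*}
\tn{k_L*(\Xio_{2R}-\Xio_R)}_{r,p}\leq Cp^C\ep(L/R)R^{-(1+\beta)\alpha},
\end{equation*}
where $C$ depends also on $\alpha$ and on the constants in the hypotheses.
\end{lemma}

\begin{proof}
The assertion about $r=R$ follows from \eqref{e.w}. Set $I:=\Xi_{2R}-\Xi_R$, $\theta:=R^{-\alpha/(d+3)}$ and $I':=\zeta_{2\theta R}*I$. The field $I'$ is local at scale $R$, with constants independent of $\theta$. By Lemma~\ref{l.quad},
\begin{equation*}
\tn{I'}_{r,p}\leq C\theta^{-d-2}\delta_{2p}(R)^2\leq Cp^C\theta R^{-\alpha}.
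\end{equation*}
We decompose
\begin{equation*}
k_L*(\Xio_{2R}-\Xio_R)=k_L*(I'-\M[I'])+(k_L-k_L*\zeta_{2\theta R})*I.
\end{equation*}
By Lemma~\ref{l.avg}, the first term has norm at most $Cp^C\ep(L/R)\theta R^{-\alpha}\log^{d/2}(2+R)$. By \eqref{e.highfreq} and the bound $|I|\leq C|\D w_R|_\ga$, the second has norm at most $Cp^C(R/L)\theta R^{-\alpha}$. The logarithm can be absorbed because $\beta<1/(d+3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.opt}]
Let $\alpha_*:=\min\{1,d/2\}$. For $1\leq R\leq L$, we have
\begin{equation}\label{e.epsub}
\ep(L/R)\leq R^{\alpha_*}\ep(L).
\end{equation}
Assume that \eqref{e.H} holds with exponent $\alpha$. Given $L\geq1$, we write $\Xio_L$ as a telescopic sum over the scales $R=2^{-j}L\geq1$. The term at the smallest scale, which lies in $[1,2)$, is bounded by Lemma~\ref{l.avg}. The increments are bounded by Lemma~\ref{l.incr} with $r=R$. By \eqref{e.norms} and Lemma~\ref{l.recon} with $r=L$,
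\begin{equation*}
\delta_p(L)\leq Cp^C\sum_R\ep(L/R)R^{-(1+\beta)\alpha}\leq Cp^C\begin{cases}L^{-(1+\beta)\alpha}&\text{if }(1+\beta)\alpha<\alpha_*,\\ \ep(L)&\text{if }(1+\beta)\alpha>\alpha_*.\end{cases}
\end{equation*}
We start from the exponent of Lemma~\ref{l.alg}, decreased slightly if necessary so that equality never occurs. The second case is reached after a number of steps which depends only on $(d,\Lambda)$.
\end{proof}

\section{Large-scale regularity of solutions}\label{s.reg}

Throughout this section we write $\cE_R:=\|Z_R\|_{R,0}$, so that $cR^{-1}\leq\cE_R\leq C$. The choice of the origin as the center plays no role.

\subsection{The two-scale expansion}

For a smooth function $g(t,x)$, we define the function
\begin{equation*}
[g]_R:=\sum_{2i+j\leq4}R^{2i+j}|\partial_t^i\nabla^jg|.
\end{equation*}

\begin{lemma}[Two-scale expansion]\label{l.twoscale}
For each $R\geq1$ there is a linear differential operator $\cT_R$ such that, for every smooth $g(t,x)$,
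\begin{equation*}
(\partial_t+\cL)\cT_Rg=\partial_tg-\nabla\cdot\ah\nabla g+\nabla_v^*G+h,
\end{equation*}
where, pointwise in $(t,x)$,
\begin{equation*}
|\cT_Rg-g|_\ga+R|G|_\ga+R^2|h|_\ga\leq CZ_R[g]_R.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\phi^i:=\phi_{R,e_i}$, and sum over repeated indices. By \eqref{e.corr},
\begin{equation*}
(\partial_t+\cL)(g+\phi^i\partial_ig)=\partial_tg-v_j\phi^i\partial_{ij}g+\phi^i(\partial_t-R^{-2}\rho^{-1})\partial_ig.
\end{equation*}
The last term is included in $h$. By \eqref{e.rep} and the bound $|v\phi_R|_\ga\leq CRZ_R$, we may replace $v_j\phi^i$ by its average in $v$, at the cost of a term included in $\nabla_v^*G$. With $F:=q_R-\rho\ah_R$, we have
\begin{equation*}
\av{v_j\phi^i}\partial_{ij}g=\ah_R:\nabla^2g+\rho^{-1}F:\nabla^2g.
\end{equation*}
The difference $(\ah-\ah_R):\nabla^2g$ is included in $h$, by Proposition~\ref{p.opt}. Since $F$ is a bounded linear combination of the components of $F_R$, the functions in \eqref{e.Kdual} satisfy $|F^0|+|F^1|+|\nabla F^1|\leq CZ_R$. Setting $H_l:=RF^1_l:\nabla^2g$, we get
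\begin{equation*}
F:\nabla^2g=-\nabla\cdot H+\big(F^0:\nabla^2g+RF_l^1:\nabla^2\partial_lg\big).
\end{equation*}
The term in parentheses is included in $h$. The only error left is $\rho^{-1}\nabla\cdot H$, and we remove it by defining
\begin{equation*}
\cT_Rg:=g+\phi^i\partial_ig+\rho^{-1}H\cdot v.
\end{equation*}
Indeed, by \eqref{e.lift},
\begin{equation*}
(\partial_t+\cL)(\rho^{-1}H\cdot v)=-\rho^{-1}\nabla\cdot H+\nabla_v^*\big(\rho^{-1}\a H-\nabla_x(\rho^{-1}H\cdot v)\big)+\rho^{-1}\partial_tH\cdot v,
\end{equation*}
and $|H|+|\nabla H|+R^2|\partial_tH|\leq CR^{-1}Z_R[g]_R$.
\end{proof}

A function similar to $\rho^{-1}H\cdot v$ is used in \cite[Lemma~4.5]{AAMN} to prescribe a velocity average. Let $\cT_R^*$ be the corresponding operator for $-\partial_t+\cL^*$. If $(\partial_t+\cL)f=0$ and $\xi(t,x)$ is smooth, with compact support or sufficient decay in $x$, then \eqref{e.product} and Lemma~\ref{l.twoscale} give
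\begin{multline}\label{e.duality}
\Big|\frac d{dt}\int f\,\cT_R^*\xi\,dm-\int f\,(\partial_t\xi+\nabla\cdot\ah\nabla\xi)\,dm\Big|\\
\leq C\int\big(R^{-2}|f|_\ga+R^{-1}|\nabla_vf|_\ga\big)Z_R[\xi]_R\,dx.
\end{multline}

\subsection{From weak to strong norms}

The estimate \eqref{e.duality} controls the density $\rho\av f$ only against smooth test functions. For a distribution $n$ in $Q_R$, we set
\begin{equation*}
\|n\|_{*,R}:=\sup\Big\{R^{-d-2}\Big|\int n\chi\Big|\ :\ \chi\in C_c^\infty(Q_R),\ [\chi]_R\leq1\Big\}.
\end{equation*}
Interpolation between this norm and the energy would lose a power of the rate. The next lemma avoids the loss.

\begin{lemma}\label{l.weak}
If $R\geq1$ and $f$ solves \eqref{e.source} in $Q_R$, then
\begin{equation*}
\|f\|_{Q_{R/2}}\leq C\big(\|\rho\av f\|_{*,R}+R\|G\|_{Q_R}+R^2\|h\|_{Q_R}\big)+CR^{-1}\|f\|_{Q_R}.
\end{equation*}
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $N$. Let $\theta\in(0,\frac18]$ be a constant to be chosen. For $j\geq1$, set $r_j:=(1-2^{-j})R$ and $\ell:=\theta2^{-j}R$, and suppose that $\ell\geq1$. We cover $Q_{r_j}$ by sets $I\times B_\ell(y)$, with $I\subseteq(-r_j^2,0)$ of length $\ell^2$ and $y\in B_{r_j}$, in such a way that the sets $I\times B_{2\ell}(y)$ have bounded overlap. In Lemma~\ref{l.poincare}, we may replace the mean of $f$ on $I\times B_\ell(y)$ by its average against a smooth bump function, with respect to $dt\,dm$. This average is at most $C(R/\ell)^{d+6}N$. Summing over the covering and then using the Caccioppoli inequality, we obtain
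\begin{equation*}
\|f\|_{Q_{r_j}}\leq C\ell\|\nabla_vf\|_{Q_{r_j+2\ell}}+C(R/\ell)^{d+6}N\leq C\theta\|f\|_{Q_{r_{j+1}}}+C(2^j/\theta)^{d+6}N.
\end{equation*}
We choose $\theta$ so that $C\theta\leq2^{-d-7}$, and iterate until $2^j$ is comparable to $\theta R$. If $\theta R<2$, the statement is trivial.
\end{proof}

\begin{corollary}\label{c.compare}
Let $R\geq2$. Suppose that $(\partial_t+\cL)f=0$ and that $\bar u$ solves \eqref{e.hom} in $Q_{R/2}$, with
\begin{equation}\label{e.comparehyp}
\|f\|_{Q_{R/2}}+\sup_{Q_{R/2}}[\bar u]_R\leq N\qquad\text{and}\qquad\|\rho\av f-\bar u\|_{*,R/2}\leq N\cE_R.
\end{equation}
Then $\|f-\cT_R\bar u\|_{Q_{R/4}}+\|f-\bar u\|_{Q_{R/4}}\leq CN\cE_R$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{l.weak} to $f-\cT_R\bar u$ in $Q_{R/2}$. The source terms are controlled by Lemma~\ref{l.twoscale}. Moreover,
\begin{equation*}
\rho\av{f-\cT_R\bar u}=(\rho\av f-\bar u)-(\rho-1)\bar u-\rho\av{\cT_R\bar u-\bar u}.
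\end{equation*}
The three terms have weak norm at most $CN\cE_R$, by the hypothesis, \eqref{e.Kdual} and Lemma~\ref{l.twoscale} respectively.
\end{proof}

\begin{proposition}[Interior approximation]\label{p.approx}
Let $R\geq2$ and $(\partial_t+\cL)f=0$ in $Q_R$. There exists a solution $\bar u$ of \eqref{e.hom} in $Q_{R/2}$ such that
\begin{equation*}
\sup_{Q_{R/2}}[\bar u]_R\leq C\|f\|_{Q_R}\qquad\text{and}\qquad\|f-\bar u\|_{Q_{R/4}}\leq C\cE_R\|f\|_{Q_R}.
\end{equation*}
\end{proposition}

\begin{proof}
Assume that $\|f\|_{Q_R}=1$, and set $n:=\rho\av f$ and $\nu:=\partial_tn-\nabla\cdot\ah\nabla n$. By \eqref{e.duality} and the Caccioppoli inequality,
\begin{equation*}
|\nu(\xi)|\leq CR^d\cE_R\sup[\xi]_R\qquad\text{for }\xi\in C^\infty_c(Q_{7R/8}).
\end{equation*}
Let $\eta$ be a smooth cutoff, with $[\eta]_R\leq C$, which equals one in $Q_{3R/4}$ and vanishes near the parabolic boundary of $Q_{7R/8}$ and beyond it. For $\chi\in C_c^\infty(Q_R)$, set
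\begin{equation}\label{e.xi}
\xi_\chi(t):=\int_t^\infty\Ph(s-t,\cdot)*\chi(s)\,ds,\qquad\text{so that}\qquad-\partial_t\xi_\chi-\nabla\cdot\ah\nabla\xi_\chi=\chi.
\end{equation}
This function vanishes near $t=0$ and satisfies $[\xi_\chi]_R\leq CR^2\sup[\chi]_R$. Hence $n'(\chi):=\nu(\eta\xi_\chi)$ defines a distribution with $\|n'\|_{*,R}\leq C\cE_R$ and $\partial_tn'-\nabla\cdot\ah\nabla n'=\eta\nu$. It follows that $\bar u:=n-n'$ solves \eqref{e.hom} in $Q_{3R/4}$, with $\|\bar u\|_{*,R}\leq C$. The interior estimates for the heat equation give $[\bar u]_R\leq C$ in $Q_{R/2}$. We conclude by Corollary~\ref{c.compare}.
\end{proof}

\subsection{The Lipschitz estimate}

We follow the iteration of \cite{AL,AS}. For a small constant $c_0(d,\Lambda)>0$ chosen below, we define
\begin{equation*}
\X:=\min\Big\{r\in\{2,4,8,\ldots\}\ :\ \sum_{j\geq0}\cE_{2^jr}\leq c_0\Big\}.
\end{equation*}

\begin{proof}[Proof of \eqref{e.Xtail} and \eqref{e.lip}]
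\emph{Step 1.} We prove the tail estimate. Let $r\geq R_0\geq1$. We apply \eqref{e.prop} between the scales $2^{j/2}R_0$ and $2^jr$, and sum over $j$. By Proposition~\ref{p.opt},
\begin{equation*}
\sum_{j\geq0}\cE_{2^jr}\leq CR_0^{-1/2}+(R_0/r)^{d/4}\mathcal N,\qquad\|\mathcal N\|_{L^p(\P)}\leq Cp^{1/4}.
\end{equation*}
The moment bound implies that $\P[\mathcal N>s]\leq C\exp(-cs^4)$. Choosing $R_0$ so that $CR_0^{-1/2}\leq c_0/2$ yields \eqref{e.Xtail}.

\smallskip

\emph{Step 2.} We show that, for $\X\leq r\leq R$,
\begin{equation}\label{e.osc}
\frac1r\|f-(f)_{Q_r}\|_{Q_r}\leq\frac CR\|f-(f)_{Q_R}\|_{Q_R}.
\end{equation}
We may assume that $R$ is a power of two. Let $\theta\leq\frac18$ be a power of two, set $r_j:=\theta^jR$, and consider only the indices for which $r_j\geq\X$. Define
\begin{equation*}
O_j:=r_j^{-1}\|f-(f)_{Q_{r_j}}\|_{Q_{r_j}},\qquad E_j:=r_j^{-1}\min_{a\in\R,\ \xi\in\Rd}\|f-a-\xi\cdot x\|_{Q_{r_j}},
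\end{equation*}
and let $\xi_j$ be the optimal slope. A solution $\bar u$ of \eqref{e.hom} satisfies
\begin{equation*}
\min_{a,\xi}\|\bar u-a-\xi\cdot x\|_{Q_{\theta r}}\leq C\theta^2\min_{a,\xi}\|\bar u-a-\xi\cdot x\|_{Q_{r/4}}.
\end{equation*}
We apply Proposition~\ref{p.approx} to $f-(f)_{Q_{r_j}}$ and fix $\theta(d,\Lambda)$ small. This gives $E_{j+1}\leq\frac12E_j+C\cE_{r_j}O_j$, and therefore
\begin{equation*}
\sum_jE_j\leq CO_0+Cc_0\max_jO_j.
\end{equation*}
We also have $|\xi_0|\leq CO_0$, $|\xi_{j+1}-\xi_j|\leq CE_j$ and $O_j\leq E_j+|\xi_j|$. Hence $\max_jO_j\leq CO_0+Cc_0\max_jO_j$, and we obtain \eqref{e.osc} by taking $c_0$ small. The Caccioppoli inequality then gives \eqref{e.lip}.
\end{proof}

Summing \eqref{e.osc} over dyadic scales, we also obtain
\begin{equation}\label{e.mean}
\|f\|_{Q_r}\leq C\|f\|_{Q_R}\qquad(\X\leq r\leq R).
\end{equation}
We need a version of these estimates with source terms.

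\begin{corollary}\label{c.source}
Let $R\geq2$, let $f$ solve \eqref{e.source} in $Q_R$, and set $N(r):=\|G\|_{Q_r}+r\|h\|_{Q_r}$. Then
\begin{align}
\|f\|_{Q_1}&\leq C\X^{1+d/2}\Big(\|f\|_{Q_R}+\sum_rrN(r)\Big),\label{e.source0}\\
\|\nabla_vf\|_{Q_1}&\leq C\X^{1+d/2}\Big(R^{-1}\|f\|_{Q_R}+\sum_rN(r)\Big),\label{e.source1}
\end{align}
where the sums are over $r=2^{-j}R\geq1$, $j\geq0$.
\end{corollary}

\begin{proof}
If $R<2\X$, this follows from the Caccioppoli inequality and a comparison of volumes. Otherwise, consider the radii $r=2^{-j}R\geq\X$. We restrict $(G,h)$ to $Q_r$ for the smallest of them, and to $Q_r\setminus Q_{r/2}$ for the others. Let $f_r$ be the corresponding solutions given by Lemma~\ref{l.energy}(3). They satisfy
\begin{equation*}
r^{-1}\|f_r\|_{Q_R}+r^{-1}\|f_r\|_{Q_\X}+\|\nabla_vf_r\|_{Q_\X}\leq CN(r).
\end{equation*}
This is immediate for $r\leq4\X$. For larger $r$, the function $f_r$ solves the homogeneous equation in $Q_{r/2}$, and we use \eqref{e.lip} and \eqref{e.mean}. These two estimates also apply to $f-\sum_rf_r$ in $Q_R$. Passing from $Q_\X$ to $Q_1$ costs the factor $\X^{1+d/2}$.
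\end{proof}

The same statements hold around any point $y\in\Rd$, with $\cE_R(y):=\|Z_R\|_{R,y}$ and a random scale $\X(y)$ which satisfies \eqref{e.Xtail}.

\section{The correctors at the unit scale}\label{s.unit}

\subsection{Moment bounds on unit balls}

\begin{proposition}\label{p.unit}
For all $R\geq1$ and $p\geq2$,
\begin{equation*}
\tn{Z_R}_{1,p}+\tn{\D w_R}_{1,p}\leq Cp^C\ep(R).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{e.corr}, \eqref{e.w} and Proposition~\ref{p.opt},
\begin{equation}\label{e.wR}
\cL w_R=R^{-2}\rho^{-1}\big(\phi_R-\tfrac14\phi_{2R}\big),\qquad\tn{w_R}_{R,p}\leq Cp^C\mu(R).
\end{equation}
Fix $\sigma(d)\in(0,1)$ so small that $\alpha:=\alpha_*-\sigma d$ satisfies $(1+\beta)\alpha>\alpha_*$.

\smallskip

\emph{Step 1.} We show that the estimate
\begin{equation}\label{e.b}
\tn{\phi_R}_{1,p}\leq Cp^CR^b\qquad\text{for all }R\geq1\text{ and }p\geq2
\end{equation}
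holds with $b=1-\alpha$. By Lemma~\ref{l.basic} and \eqref{e.norms}, it holds with $b=1+d/2$. Suppose that it holds for some $b$. We regard $w_R$ as a time-independent solution and apply \eqref{e.source0} around an arbitrary point, on a cylinder of radius $2R^{1-\sigma}$. By \eqref{e.wR}, \eqref{e.norms}, \eqref{e.Xtail} and H\"older's inequality,
\begin{equation*}
\tn{w_R}_{1,p}\leq Cp^C\big(R^{\sigma d/2}\mu(R)+R^{b-2\sigma}\big)\leq Cp^C\big(R^{1-\alpha}+R^{b-2\sigma}\big).
\end{equation*}
Since $1-\alpha>0$, summing over dyadic scales gives \eqref{e.b} with $\max\{1-\alpha,b-2\sigma\}$ in place of $b$. Finitely many repetitions prove the claim.

\smallskip

\emph{Step 2.} We now apply \eqref{e.source1} to $w_R$ on a cylinder of radius $2R$. Together with \eqref{e.D}, this gives
\begin{equation}\label{e.Dw}
\tn{\D w_R}_{1,p}\leq Cp^C\big(\ep(R)+R^{-1}\tn{\phi_R}_{1,2p}+R^{-1}\tn{\phi_{2R}}_{1,2p}\big).
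\end{equation}
By Step~1, the right side is at most $Cp^CR^{-\alpha}$. In particular, $\tn{\D\phi_L}_{1,p}\leq Cp^C$ for every $L$. Since \eqref{e.H} holds with exponent $\alpha$ by Proposition~\ref{p.opt}, we may use Lemma~\ref{l.incr} with $r=1$. We sum over scales as in the proof of Proposition~\ref{p.opt}, using \eqref{e.epsub}, and apply Lemma~\ref{l.recon} with $r=1$. The result is $\tn{Z_L}_{1,p}\leq Cp^C\ep(L)$. Inserting this bound in \eqref{e.Dw} completes the proof.
\end{proof}

\subsection{Existence of correctors and the Liouville theorem}

\begin{proof}[Proof of Theorem~\ref{t.corr}]
We integrate $\nabla Sw_R$ along a chain of unit balls from the origin to $x$. By Proposition~\ref{p.unit},
\begin{equation*}
\big\|\,\|w_R-(w_R)_{B_1}\|_{B_1(x)}\big\|_{L^p(\P)}\leq C(1+|x|)\tn{\D w_R}_{1,p}\leq Cp^C(1+|x|)\ep(R).
\end{equation*}
The numbers $\ep(R)$ are summable over the powers of two. Thus $\phi_{R,e}-(\phi_{R,e})_{B_1}$ converges almost surely in $L^2_{\rm loc}(\Rd;H^1_\ga)$ along this sequence, and we call the limit $\phi_e$. Since $R^{-2}\phi_R\to0$, we have $\cL\phi_e=v\cdot e=-\cL(e\cdot x)$. The stationarity of $\nabla_v\phi_R$ and its bound pass to the limit. To bound $\phi_e$ on $B_1(x)$, we start the telescopic sum at a power of two $R_0$ comparable to $1+|x|$. The resulting bound is
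\begin{equation*}
Cp^C\Big(\mu(R_0)+R_0\sum_{j\geq0}\ep(2^jR_0)\Big)\leq Cp^C\mu(R_0).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.lip}]
By Proposition~\ref{p.opt}, Theorem~\ref{t.corr} and the Borel-Cantelli lemma, $\eta_r:=\cE_r+r^{-1}\sup_{|e|\leq1}\|\phi_e\|_{B_r}$ tends to zero almost surely along the powers of two. Let $f$ be as in the statement, and set
\begin{equation*}
E(r):=\min_{c\in\R,\ e\in\Rd}\|f-c-e\cdot x-\phi_e\|_{Q_r}.
\end{equation*}
We apply Proposition~\ref{p.approx} to the optimal difference, which is a solution. The affine Taylor polynomial of $\bar u$ at the origin has slope at most $CE(r)/r$, and it approximates $\bar u$ in $Q_{\theta r}$ within $C\theta^2E(r)$. Adding the corresponding corrector, we find, for $\theta\leq\frac14$,
\begin{equation*}
E(\theta r)\leq C\big(\theta^2+\theta^{-1-d/2}\eta_r\big)E(r).
\end{equation*}
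Fix $b'\in(b,2)$. If $\theta$ is a small enough power of two, then $E(\theta r)\leq\theta^{b'}E(r)$ for all large dyadic $r$. Iterating from infinity gives $E(r)=0$ for all such $r$. When $\eta_r$ is small, the pair $(c,e)$ is determined by the restriction of $c+e\cdot x+\phi_e$ to $B_r$, so it does not depend on~$r$.
\end{proof}

\section{The local limit theorem}\label{s.llt}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem~\ref{t.llt}]
In this proof, $C$ may depend on $v_0$. Given $T\geq\frac12$, let $R\in\{1,2,4,\ldots\}$ be the smallest element such that $T<8R^2$. We define
\begin{equation*}
\Y_R(x):=\X(x)^{1+d/2}\Big(\cE_R(x)+\|Z_R\|_{B_1(x)}+\sum_{r=2^{-j}R\geq1}\frac rR\|Z_R\|_{B_r(x)}\Big),
\end{equation*}
where $j\geq0$. By Proposition~\ref{p.unit} and \eqref{e.Xtail},
\begin{equation}\label{e.Y}
\|\Y_R(x)\|_{L^p(\P)}\leq Cp^C\ep(R).
\end{equation}
The main part of the proof is to show that, for $|v|\leq v_0$,
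\begin{equation}\label{e.L2}
\int\big|P(T,x,v,x',v')-\Ph(T,x-x')\big|^2e^{\kappa|x-x'|/R}\,dm(x',v')\leq CR^{-d}\Y_R(x)^2.
\end{equation}
We take $x=0$ to lighten the notation. Let $\|g\|_{R,0}=1$, and set
\begin{equation*}
f(t):=e^{-t\cL}g,\qquad\bar u(t):=\Ph(t,\cdot)*(\rho\av g).
\end{equation*}
By duality, \eqref{e.L2} is equivalent to the bound
\begin{equation}\label{e.goal}
|f(T,0,v)-\bar u(T,0)|\leq C\Y_R(0)
\end{equation}
for all such $g$. If $R<8$, then $\Y_R\geq c$, and \eqref{e.goal} follows from Lemma~\ref{l.energy}(2) and~\eqref{e.GIMV}. We assume that $R\geq8$, so that $2R^2\leq T<8R^2$. In Steps~1 and~2, all cylinders are translated in time so that they end at time $T$. Note that $\|f\|_{Q_R}+\sup_{Q_R}[\bar u]_R\leq C$.

\smallskip

\emph{Step 1.} We show that $\|\rho\av f-\bar u\|_{*,R}\leq C\cE_R$. Let $\chi\in C_c^\infty(Q_R)$ with $[\chi]_R\leq1$, and let $\xi:=\xi_\chi$ be as in \eqref{e.xi}. It vanishes near $t=T$, and $[\xi]_R\leq CR^{d+2}\omega_{R,0}$ on $[0,T]$. We integrate \eqref{e.duality} over $(0,T)$ and use Lemma~\ref{l.energy}(2). This gives
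\begin{align*}
\Big|\iint f\chi\,dm\,dt-\int g\,(\cT_R^*\xi)(0)\,dm\Big|&\leq CR^{d+2}\cE_R\int_0^T\big(R^{-2}\|f\|_{R,0}+R^{-1}\|\nabla_vf\|_{R,0}\big)\,dt\\
&\leq CR^{d+2}\cE_R.
\end{align*}
By Lemma~\ref{l.twoscale}, replacing $(\cT_R^*\xi)(0)$ by $\xi(0)$ produces an error of the same size. Since $\int g\,\xi(0)\,dm=\iint\bar u\chi\,dx\,dt$, the claim follows.

\smallskip

\emph{Step 2.} We prove \eqref{e.goal}. By Step~1 and Corollary~\ref{c.compare}, $\|f-\cT_R\bar u\|_{Q_{R/4}}\leq C\cE_R$. By Lemma~\ref{l.twoscale}, $f-\cT_R\bar u$ solves an equation of the form \eqref{e.source} for which $N(r)\leq CR^{-1}\|Z_R\|_{B_r}$, in the notation of Corollary~\ref{c.source}. Hence \eqref{e.source0} gives $\|f-\cT_R\bar u\|_{Q_1}\leq C\Y_R(0)$. We also have $\|\cT_R\bar u-\bar u(T,0)\|_{Q_1}\leq C\|Z_R\|_{B_1}$, because $Z_R\geq R^{-1}$. Therefore
\begin{equation*}
\|f-\bar u(T,0)\|_{Q_1}\leq C\Y_R(0).
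\end{equation*}
The function $f-\bar u(T,0)$ solves the homogeneous equation, and \eqref{e.GIMV} yields \eqref{e.goal}.

\smallskip

\emph{Step 3.} We deduce the estimates in total variation. By \eqref{e.L2} and the Cauchy-Schwarz inequality, $\TV(T,x,v)\leq C\Y_R(x)$. In view of \eqref{e.Y}, this proves \eqref{e.tv}. By \eqref{e.Y} and the Borel-Cantelli lemma, almost surely $\Y_{2^j}(x)\leq\ep(2^j)(\log j)^C$ for all large~$j$. This gives the last assertion of the theorem.

\smallskip

\emph{Step 4.} We prove \eqref{e.llt} for $t=2T$. In \eqref{e.CK}, we write each kernel as the sum of a heat kernel and an error. Let $\Y:=\Y_R(x)$, and let $\Y'$ be the corresponding variable for $\cL^*$ at $x'$. By \eqref{e.L2}, its adjoint version and the Cauchy-Schwarz inequality, the three terms which contain an error are bounded by
\begin{equation*}
C(\Y+\Y'+\Y\Y')R^{-d}e^{-\kappa|x-x'|/(2R)}.
\end{equation*}
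The remaining term is
\begin{equation*}
\Ph(2T,x-x')+\int\Ph(T,x-y)\Ph(T,x'-y)(\rho(y)-1)\,dy.
\end{equation*}
By \eqref{e.Kdual}, the integral is at most $C\cE_R(x)R^{-d}e^{-|x-x'|/R}$ in absolute value. We conclude by \eqref{e.Y} and H\"older's inequality.
\end{proof}

\subsection{Optimality}

We first show that a better rate would force the correctors to be smaller than $\mu$. In dimensions one and two, this would make the commutator fluctuate so little that $\ah$ could not depend on the law of the coefficients.

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
We take $W=0$, fix a unit vector $e$, and write $\phi_L$ and $\Xi_L$ for $\phi_{L,e}$ and $\Xi_Le$. The scales $R$ and $L$ are powers of two.

\smallskip

\emph{Step 1.} We show that, if the conclusion fails for a law $\P$, then
\begin{equation}\label{e.small}
\E\int_{\square\times B_1}\phi_L^2\,dx\,d\ga=o\big(\mu(L)^2\big)\qquad(L\to\infty).
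\end{equation}
By interpolation with \eqref{e.tv}, we have $\|\TV(t,x,v)\|_{L^2(\P)}=o(\ep(\sqrt t))$, uniformly in $x$ and in $|v|\leq1$. Consider
\begin{equation*}
\psi(t,x,v):=e^{-t\cL}(e\cdot x)-e\cdot x=\int(P-\Ph)\,e\cdot(x'-x)\,dm(x',v').
\end{equation*}
We split the integral at $|x'-x|=M\sqrt t$ and use \eqref{e.L2} for the outer part. For every $M\geq1$ and $t\geq1$, this gives
\begin{equation*}
\|\psi(t,x,v)\|_{L^2(\P)}\leq M\sqrt t\,\|\TV(t,x,v)\|_{L^2(\P)}+Ce^{-cM}\mu(\sqrt t).
\end{equation*}
The left side is therefore $o(\mu(\sqrt t))$. Since $(\partial_t+\cL)\psi=v\cdot e$ and $\psi(0)=0$, we have $\phi_L=L^{-2}\int_0^\infty e^{-t/L^2}\psi(t)\,dt$. The times $t\leq1$ are controlled by Lemma~\ref{l.energy}(2), and \eqref{e.small} follows.

If $\a=a\,\mathrm{Id}$ is constant, then
\begin{equation}\label{e.const}
\phi_L=(a+L^{-2})^{-1}v\cdot e,\qquad\ah_L=(a+L^{-2})^{-1}\mathrm{Id}.
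\end{equation}
For $d\geq3$ this is incompatible with \eqref{e.small}, and the theorem is proved in this case.

Let now $d\leq2$. For $s\in[0,1]$, let $\P_s$ be the law of the field which equals $(1+\tau_z)\mathrm{Id}$ on $z+\square$, where the $\tau_z$, $z\in\Zd$, are independent Bernoulli variables of parameter $s$. We suppose that the conclusion fails for every $s\in(0,1)$, and derive a contradiction. The constants $C$ and $c$ below do not depend on $s$.

\smallskip

\emph{Step 2.} Fix $s\in(0,1)$. We show that there exists $\sigma(d)>0$ such that, for every $R$,
\begin{equation}\label{e.var}
\Sigma_R(s):=\lim_{n\to\infty}n^{-d}\,\E_s\Big|\int_{n\square}(\Xi_R-\E_s\Xi_R)\Big|^2\leq CR^{-2\sigma}.
\end{equation}
Since $\mu(L)\to\infty$ and $\M[|\phi_L-S\phi_L|^2]\leq C$, the bound \eqref{e.small} implies that $\M[|S\phi_L|^2]=o(\mu(L)^2)$. Let $\mathcal G_LF:=(L^{-2}-\nabla\cdot\ah\nabla)^{-1}\nabla\cdot F$. This operator is the convolution with $Lk_L$, where the components of $k$ are admissible. By \eqref{e.recon}, $\M[|\mathcal G_L\Xio_L|^2]=o(\mu(L)^2)$. Choose $\alpha<\alpha_*$ such that $\sigma:=(1+\beta)\alpha-\alpha_*>0$. Summing the estimate of Lemma~\ref{l.incr} over the scales between $R$ and $L$, and using \eqref{e.epsub}, we get
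\begin{equation*}
\M\big[|\mathcal G_L(\Xio_L-\Xio_R)|^2\big]^{1/2}\leq CR^{-\sigma}\mu(L).
\end{equation*}
Consequently,
\begin{equation}\label{e.upper}
\limsup_{L\to\infty}\mu(L)^{-2}\,\M\big[|\mathcal G_L\Xio_R|^2\big]\leq CR^{-2\sigma}.
\end{equation}

We now bound the same quantity from below. By locality, the covariance matrix $\mathsf C(y):=\int_\square\operatorname{Cov}_s(\Xi_R(x+y),\Xi_R(x))\,dx$ decays exponentially. Its Fourier transform $\widehat{\mathsf C}$ is thus continuous. It is nonnegative, and $\operatorname{tr}\widehat{\mathsf C}(0)=\Sigma_R(s)$. A second moment is at least the variance, so
\begin{equation*}
\M\big[|\mathcal G_L\Xio_R|^2\big]\geq\frac1{(2\pi)^d}\int_\Rd\frac{\xi\cdot\widehat{\mathsf C}(\xi)\xi}{(L^{-2}+\xi\cdot\ah\xi)^2}\,d\xi.
\end{equation*}
For each fixed $\eta>0$, the integral of $|\xi|^2(L^{-2}+|\xi|^2)^{-2}$ over $B_\eta$ is asymptotic to $c(d)\mu(L)^2$ as $L\to\infty$. Restricting to $B_\eta$, averaging over directions and letting $\eta\to0$, we see that the left side of \eqref{e.upper} is at least $c\operatorname{tr}\widehat{\mathsf C}(0)$. This proves \eqref{e.var}.

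\smallskip

\emph{Step 3.} We show that the matrix $\ah_R(s)$ associated with $\P_s$ satisfies
\begin{equation}\label{e.russo}
\Big|\frac d{ds}\ah_R(s)e\Big|\leq\Big(\frac{\Sigma_R(s)}{s(1-s)}\Big)^{1/2}.
\end{equation}
We have $\ah_R(s)e=\E_s\int_\square\Xi_R$ for any choice of the matrix $A$ in the commutator. We may therefore keep $A$ fixed when differentiating, and set it equal to $\ah(s)$ afterwards. By locality, the influence of $\tau_z$ on $\int_\square\Xi_R$ decays exponentially in $|z|$. Hence $\ah_R$ is $C^1$ on $[0,1]$, and Russo's formula and stationarity give
\begin{equation*}
s(1-s)\frac d{ds}\ah_R(s)e=\sum_{z\in\Zd}\operatorname{Cov}_s\Big(\int_\square\Xi_R,\tau_z\Big)=\lim_{n\to\infty}n^{-d}\operatorname{Cov}_s\Big(\int_{n\square}\Xi_R,\sum_{z\in n\square}\tau_z\Big).
\end{equation*}
The Cauchy-Schwarz inequality yields \eqref{e.russo}.

Integrating \eqref{e.russo} over $(0,1)$ and using \eqref{e.var}, we find $|\ah_R(1)e-\ah_R(0)e|\leq CR^{-\sigma}$. By \eqref{e.const}, the left side tends to $\frac12$ as $R\to\infty$. This contradiction completes the proof.
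\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack. Variational methods for the kinetic Fokker-Planck equation. \emph{Anal. PDE}, 17(6):1953--2010, 2024. arXiv:1902.04037.

\bibitem{ABM} S.~Armstrong, A.~Bordas, and J.-C.~Mourrat. Quantitative stochastic homogenization and regularity theory of parabolic equations. \emph{Anal. PDE}, 11(8):1945--2014, 2018.

\bibitem{AKM} S.~Armstrong, T.~Kuusi, and J.-C.~Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.}, 208:999--1154, 2017.

\bibitem{AKMbook} S.~Armstrong, T.~Kuusi, and J.-C.~Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}, volume 352 of \emph{Grundlehren der mathematischen Wissenschaften}. Springer, 2019.

\bibitem{AM} S.~Armstrong and J.-C.~Mourrat. Lipschitz regularity for elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.}, 219:255--348, 2016.

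\bibitem{AS} S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:423--481, 2016.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{Be} G.~Benabou. Homogenization of Ornstein-Uhlenbeck process in random environment. \emph{Comm. Math. Phys.}, 266:699--714, 2006.

\bibitem{DGO} M.~Duerinckx, A.~Gloria, and F.~Otto. The structure of fluctuations in stochastic homogenization. \emph{Comm. Math. Phys.}, 377:259--306, 2020.

\bibitem{Ga} P.~Gaddy. Large-scale regularity for the periodic kinetic Fokker-Planck equation. Preprint, arXiv:2604.22956, 2026.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.}, 88:99--170, 2020.

\bibitem{GO1} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.}, 39:779--856, 2011.

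\bibitem{GO2} A.~Gloria and F.~Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. Preprint, arXiv:1510.08290, 2015.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~Vasseur. Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 19:253--295, 2019. Numbering as in arXiv:1607.08068.

\bibitem{HP} M.~Hairer and G.~A.~Pavliotis. Periodic homogenization for hypoelliptic diffusions. \emph{J. Stat. Phys.}, 117:261--279, 2004.

\bibitem{NV} L.~Niebel and L.~Valentini. Sharp kinetic trace theory. Preprint, arXiv:2607.24708, 2026.

\bibitem{PV} G.~Papanicolaou and S.~R.~S.~Varadhan. Ornstein-Uhlenbeck process in a random potential. \emph{Comm. Pure Appl. Math.}, 38:819--834, 1985.

\bibitem{Ro} H.~Rodenhausen. Einstein's relation between diffusion constant and mobility for a diffusion model. \emph{J. Stat. Phys.}, 55:1065--1088, 1989.

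\end{thebibliography}

\end{document}
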